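\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}

\newcommand{\Sa}{\mathit\Sigma}
\newcommand{\Ga}{\mathit\Gamma}
\newcommand{\Da}{\mathit\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\wt}{\widetilde}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
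\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Cogen}{Cogen}

\begin{document}

\title{Finite cuts and self-gluings of tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite dimensional algebras over a perfect field whose Auslander-Reiten quiver contains a faithful finite cut, with no hypothesis on the maps from the cut to its translate. They are exactly the filtered deformations of the algebras obtained by gluing a tilted algebra to itself in an admissible way. As an application, an algebra with $n$ simple modules has at most $n$ regular Auslander-Reiten components with finitely many $\tau$-orbits.
\end{abstract}

\maketitle

\section*{Introduction}

The tilted algebras of Happel and Ringel are the algebras whose module category contains a slice; see \cite{HR, R1}. The criterion of Liu and Skowro\'nski recognizes them by a faithful section $\Da$ of the Auslander-Reiten quiver such that $\Hom(X,\tau Y)=0$ for all $X,Y\in\Da$; see \cite{L1, S1}. Liu showed later that the section may be replaced by a \emph{cut}, which is defined by a condition on the adjacent arrows only; see \cite{L2}. This has been carried over to $\tau$-tilting theory in \cite{GT, Tre}.

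Each of these criteria has a combinatorial part and a vanishing part, and says nothing when the second one fails. Yet finite cuts occur well beyond tilted algebras. Every regular component with finitely many $\tau$-orbits contains one, whether or not it is generalized standard. So does the transjective component of a cluster-tilted algebra, where they are the local slices of Assem, Br\"ustle and Schiffler, who ask which algebras have local slices; see \cite{ABS}. The general structure theorems that we know assume either the vanishing condition or a generalized standard component; see \cite{GT, MS, S2}. The underlying question is what a cut by itself says about the algebra acting on it.

We answer this question over a perfect field. An algebra $A$ with a faithful finite cut turns out to be a subalgebra of a tilted algebra $B$, and the cut is the restriction of a slice. Moreover, $A$ has a filtration whose associated graded algebra is obtained from $B$ by identifying a part of its quiver closed under predecessors with a part closed under successors. The identification satisfies three explicit conditions. Conversely, every filtered deformation of every such gluing has a faithful finite cut; see Theorem \ref{main}. The tilted algebras are the case where nothing is glued.

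As an application, we bound the number of regular components with finitely many $\tau$-orbits by the number of simple modules; see Theorem \ref{bound}. For generalized standard components, the finiteness of this number is due to Skowro\'nski \cite{S2}.

\section{Preliminaries}

All algebras are finite dimensional over a perfect field $k$, all modules are finite dimensional, and $D=\Hom_k(-,k)$. Modules are left modules unless otherwise stated. Homomorphisms act on the side opposite to the scalars. Thus maps of left modules are composed from left to right, and an $A$-module $T$ is an $A$-$\End_A(T)$-bimodule. We write $\Ga_A$ for the Auslander-Reiten quiver of $A$, and refer to \cite{ARS} for Auslander-Reiten theory. Minimal right and left almost split maps are called \emph{sink} and \emph{source} maps.

\begin{Defn}[\cite{L2}]\label{cut}
A full subquiver $\Da$ of $\Ga_A$ is a \emph{cut} if every arrow $X\to Y$ of $\Ga_A$ has the following two properties.
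\begin{enumerate}[(1)]
\item If $X\in\Da$, then exactly one of $Y$ and $\tau Y$ lies in $\Da$.
\item If $Y\in\Da$, then exactly one of $X$ and $\tau^-X$ lies in $\Da$.
\end{enumerate}
It is \emph{faithful} if the intersection $\ann(\Da)$ of the annihilators of its modules is zero.
\end{Defn}

A cut need not be connected. Its paths are sectional, so it has no oriented cycle by \cite{BS}. The definition also gives the following.
\begin{equation}\label{adj}
\text{If $X$ and $\tau X$ lie in $\Da$, then $X$ is a source and $\tau X$ is a sink of $\Da$.}
\end{equation}

Given a finite cut $\Da$, let $T$ be the direct sum of its modules. Call a module \emph{external} if it has no direct summand in $\Da$, and let $\cE$ be the ideal of the maps which factor through an external module. We put
$$\La=\End_A(T),\qquad E=\cE(T,T),\qquad H=\La/E.$$
The ideal $E$ is nilpotent. For each module $Z$, the left $H$-module $\bar Z=\Hom_A(T,Z)/\cE(T,Z)$ is projective, and its direct summands lift to direct summands of $Z$ lying in $\add T$. We write $\bar f$ for the $H$-linear map induced by $f$. Finally, $\cN$ denotes the additive category generated by the modules $\tau Y\notin\Da$ with $Y\in\Da$.

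\begin{Lemma}\label{basic}
Let $\Da$ be a finite cut of $\Ga_A$.
\begin{enumerate}[$(1)$]
\item The algebra $H$ is hereditary, and $\bar X$ is simple if $X$ is a source of $\Da$.
\item Every map in $\cE(Z,T)$ factors through $\cN$, and $\tau T$ is cogenerated by $T$.
\item $\Da$ is a faithful cut for $A/\ann(\Da)$, with the same sink and source maps.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $v:M'\oplus M''\to X$ be the sink map of $X\in\Da$, with $M'\in\add T$ and $M''$ external.

(1) The map $\bar v:\bar M'\to\rad\bar X$ is onto. Suppose that $M'\ne0$, so that $\tau X$ is external. Let $g:T\to M'$ satisfy $gv=ab$, where $b$ has an external domain. Then $b=b'v$ for some $b'$, and $g-ab'$ factors through $\ker v=\tau X$. Hence $g\in\cE$. Thus $\rad\bar X\cong\bar M'$ is projective.

(2) The indecomposable summands of $M''$ have the form $\tau Y$ with $X\to Y$ an arrow of $\Da$. A map from an external module to $X$ factors through $v$, so the first claim follows by induction from the sources of $\Da$. Since $\tau X$ embeds in $M'\oplus M''$, the second follows by induction from the sinks.

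(3) By (2) and its dual, $\ann(\Da)$ annihilates $\tau T$ and $\tau^-T$. Hence it annihilates every term of the sink maps, source maps and almost split sequences which end or start in $\Da$; compare \cite{L2}.
\end{proof}

We recall what is needed about tilted algebras; see \cite{HR, R1, R2}. A \emph{slice} $\Sa$ of $\Ga_B$ is formed by the indecomposable summands of a multiplicity-free tilting module $T$ with $H=\End_B(T)$ hereditary. Equivalently, $T_H$ is a tilting module over a basic hereditary algebra and $B=\End_H(T)$. A slice is a cut. The other indecomposable $B$-modules fall into two classes,
$$\cL=\{M\mid\Hom_B(T,M)=0\},\qquad \cR=\{M\mid\Hom_B(M,T)=0\}.$$
One has $\Cogen T=\add(\cL\cup\Sa)$ and
$$\Gen T=\add(\Sa\cup\cR)=\{M\mid\Ext^1_B(T,M)=0\}.$$
If $M\in\Cogen T$ and $N\in\Gen T$, then $\tau M\in\add\cL$, ${\rm pd}\,M\le1$, ${\rm id}\,N\le1$, and $\Ext^i_B(M,N)=0$ for $i>0$. A component containing a slice of a connected tilted algebra is called \emph{connecting}. There is only one, unless the algebra is concealed, in which case the connecting components are preprojective and preinjective.

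An algebra $A$ is a \emph{filtered deformation} of a graded algebra $G=\bigoplus_{a\ge0}G_a$ if it has ideals $A=A^0\supseteq A^1\supseteq\cdots\supseteq A^s=0$ with $A^aA^b\subseteq A^{a+b}$ and $\gr A\cong G$. For a graded $G$-module $M$, we put $M(m)_a=M_{a+m}$. Then $\Ext^i_G(M,N)$ is graded, and its part of degree $m$ is $\Ext^i(M,N(m))$ computed among graded modules. A \emph{lift} of $M$ is a filtered $A$-module $\wt M$ with $\gr\wt M\cong M$. A non-zero $A$-linear map between lifts has a \emph{leading term}, which is a non-zero homogeneous $G$-linear map. Its degree is the \emph{order} of the map. The following is standard.

\begin{Lemma}\label{lift}
Let $A$ be a filtered deformation of $G$, and let $M,N$ be graded $G$-modules.
\begin{enumerate}[$(1)$]
\item If $\Ext^2_G(M,M)_{>0}=0$, then $M$ has a lift.
\item If $\Ext^1_G(M,N)_{>0}=0$, then every non-zero homogeneous map $M\to N$ of non-negative degree is the leading term of a map between any given lifts. In particular, $M$ has at most one lift if $\Ext^1_G(M,M)_{>0}=0$.
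\end{enumerate}
\end{Lemma}

\begin{proof}
Identify $A$ with $G$, and the given lifts with $M$ and $N$, as filtered vector spaces. Construct the action in (1), or the map in (2), by adding terms of higher and higher degree. At each step, the error of lowest degree is a Hochschild cocycle of positive degree. Its class lies in ${\rm H}^2(G,\Hom_k(M,M))=\Ext^2_G(M,M)$ or in ${\rm H}^1(G,\Hom_k(M,N))=\Ext^1_G(M,N)$, respectively, so it can be removed. The process stops because the degrees are bounded.
\end{proof}

\section{Main results}

We first describe how to glue a tilted algebra to itself, and show that this produces cuts. We then prove that there are no other faithful finite cuts.

\begin{Defn}
A \emph{shift} of an algebra $B$ is a nilpotent, multiplicative, linear map $\vf:B\to B$ such that ${\rm im}\,\vf=B\vf(1)$ and $\ker\vf=\ve B$ for some idempotent $\ve$. The \emph{self-gluing} of $B$ along $\vf$ is the subalgebra
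$$B^\vf=\{b\in B\mid \vf(b)=b\,\vf(1)\}.$$
\end{Defn}

In other words, $B$ is a triangular matrix algebra in two ways, $\vf$ identifies the corner $(1-\ve)B(1-\ve)$ with the corner $\vf(1)B\vf(1)$, and $B^\vf$ consists of the elements whose two corners agree.

Put $e_0=1-\vf(1)$ and $e_a=\vf^a(e_0)$. These are orthogonal idempotents with sum $1$. Moreover, $e_bBe_a$ equals $\vf^a(e_{b-a}Be_0)$ if $b\ge a$, and is zero otherwise. The map $x\mapsto\sum_{a\ge0}\vf^a(x)$ is a bijection from $Be_0$ to $B^\vf$. We grade $B^\vf$ by giving degree $a$ to the image of $e_aBe_0$. In particular, its part of degree zero is $e_0Be_0$.

For a $B$-module $M$, let $M^+$ be $\vf(1)M$ with $B$ acting through $\vf$. This functor has the left adjoint $M^-=B\vf(1)\otimes_BM$, where $B$ acts on the right of $B\vf(1)$ through $\vf$. As a vector space, $M^-=M/\ve M$, so both functors are exact. Their $m$-th iterates are written $M^{+m}$ and $M^{-m}$.

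We regard each $B$-module as a graded $B^\vf$-module by $M_a=e_aM$. This makes $\mmod B$ a full subcategory of the graded modules, closed under submodules and quotients, and $B^\vf\cong Be_0$ as graded modules.

\begin{Defn}\label{adm}
Let $B$ be tilted with a slice $\Sa$, and let $T$ be the direct sum of the modules in $\Sa$. A shift $\vf$ of $B$ is \emph{admissible} for $\Sa$ if
\begin{enumerate}[(1)]
\item $\Hom_B((T\oplus Be_0)^+,T)=0$;
\item $\Hom_B(T,(T\oplus D(\ve B))^-)=0$;
\item whenever $\tau X\cong Y(m)$ with $X,Y\in\Sa$ and $m\in\mathbb Z$, the module $X$ is a source and $Y$ is a sink of $\Sa$.
\end{enumerate}
\end{Defn}

\noindent{\sc Example.} (1) The zero shift is admissible, and its self-gluing is $B$.

(2) Let $k$ be algebraically closed and $B$ be basic, with a simple projective module and a simple injective module not lying in $\Sa$. Identifying the two corresponding vertices is an admissible self-gluing. It creates a node in the sense of \cite{MV}.

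(3) Let $B$ be the algebra of lower triangular $n\times n$ matrices, and let $[i,j]$ be the uniserial module with top $i$ and socle $j$. Suppose that $m<n<2m$, and let $\vf$ move each matrix $m$ steps down the diagonal. Consider the slice
$$[m,m]\leftarrow[m,m+1]\leftarrow\cdots\leftarrow[m,n]\to[m-1,n]\to\cdots\to[1,n].$$
The composition factors of any $M^+$ are smaller than $m$, and those of any $M^-$ are larger than $m$. Also, no $Y(r)$ with $Y\in\Sa$ and $r\ne0$ is a $B$-module. So $\vf$ is admissible. Here $B^\vf$ is a cyclic Nakayama algebra with $m$ simple modules, and the slice restricts to a faithful cut with $n$ vertices.

\medskip

Let $\vf$ be a shift and $G=B^\vf$. A simple graded $G$-module will be called \emph{late} if it lies in a non-negative degree and is not a $B$-module.

\begin{Lemma}\label{graded}
There is an exact functor $Z\mapsto Z^B$ from graded $G$-modules to $B$-modules with the following properties, where $M,N\in\mmod B$ and $m\ge0$.
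\begin{enumerate}[$(1)$]
\item $M(m)^B=M^{+m}$ and $M(-m)^B=M^{-m}$.
\item If $P$ is graded projective and its top is a $B$-module, then $P^B$ is projective and $\Hom_G(P,Z)_0=\Hom_B(P^B,Z^B)$.
\item $\Ext^i_G(M,N)_m=\Ext^i_B(M,N^{+m})$, and $\Hom_G(M,N)_{-m}\subseteq\Hom_B(M^{+m},N)$.
\item The graded injective hull of a late module is $I(-j)$, where $j>0$ and $I$ is a direct summand of $D(\ve B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the definition of $G$, we have $M(1)_{\ge0}=M^+$ and an exact sequence
$$0\to(\ve M)(-1)\to M(-1)\to M^-\to0.$$
If $L$ is late, or is a simple $B$-module with $\ve L=L$, then $L(-1)$ is late, since otherwise $L=L(-1)^+$ would be a $B$-module annihilated by $\ve$. Hence $M(m)$ has no late composition factor, while $M(-m)$ has a submodule with only late composition factors and with quotient $M^{-m}$.

The indecomposable graded projectives are the $P(-a)$, with $a\in\mathbb Z$ and $P$ an indecomposable summand of $Be_0$. For $a\ge0$, the module $P^{-a}$ is a summand of $Be_a$, and it is zero exactly when the top of $P(-a)$ is late. Therefore every $Z_{\ge0}$ has a submodule with only late composition factors such that the quotient $Z^B$ is a $B$-module. This defines an exact functor satisfying (1) and (2).

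Applying it to a minimal graded projective resolution of $M$ gives a projective resolution over $B$. The summands with late top have no maps to $N(m)$, so the equality in (3) follows. The inclusion holds because $N$ is zero in negative degrees.

A late module is $L(-j)$, where $j>0$ and $L$ is a simple $B$-module with $\ve L=L$. The module $L$ is not a composition factor of a projective with late top. Nor is it a composition factor of $P(a)$ with $a>0$, since $L(-a)$ is late. Hence the graded injective hull of $L$ is a $B$-module, and (4) follows.
\end{proof}

\begin{Prop}\label{converse}
Let $\vf$ satisfy conditions $(1)$ and $(2)$ of Definition $\ref{adm}$, and let $A$ be a filtered deformation of $G=B^\vf$. Then every $X\in\Sa$ has a unique lift $\wt X$. These lifts are indecomposable and pairwise non-isomorphic, and the following hold.
\begin{enumerate}[$(1)$]
\item If $X$ is projective, then so is $\wt X$. Otherwise, $\tau\wt X$ is the unique lift of $\tau X$. Any map between lifts whose leading term is the sink map of $X$ is a sink map.
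\item For $X,Y\in\Sa$, we have $\tau\wt X\cong\wt Y$ if and only if $\tau X\cong Y(m)$ for some $m$.
\item If $\vf$ is admissible, then the modules $\wt X$ form a faithful cut of $\Ga_A$.
\end{enumerate}
\end{Prop}

\begin{proof}
By exactness, $(\Gen T)^+\subseteq\add\cR$ and $(\Cogen T)^-\subseteq\add\cL$. Thus, for $m>0$,
$$(T\oplus Be_0)^{+m}\in\add\cR,\qquad D(\ve B)^{-m}\in\add\cL.$$
For $M\in\Cogen T$ and $N\in\Gen T$, Lemma \ref{graded}(3) now gives
\begin{equation}\label{van}
\Ext^i_G(M,N)_{>0}=0\quad(i>0),\qquad \Hom_G(N,M)_{<0}=0.
\end{equation}
So the lifts $\wt X$ exist and are unique, and all maps between them have non-negative order. Since each $\End_B(X)$ is a division ring, they are indecomposable and pairwise non-isomorphic.

(1) Let $L$ be late, with injective hull $I(-j)$. Then $\Ext^1_G(X,L)_0$ is a quotient of $\Hom_G(X,I(-j)/L)_0$, which embeds in $\Hom_B(X,I^{-j})=0$. Hence the tops of the terms of a minimal graded projective presentation $P_1\to P_0$ of $X$ are $B$-modules, and $P_1^B\to P_0^B$ is a minimal presentation over $B$. Consider
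$$\alpha:\Hom_G(P_0,G)\to\Hom_G(P_1,G).$$
By Lemma \ref{graded}(2), its cokernel in degree $m$ is $D\Hom_B(G(m)^B,\tau X)$. For $m>0$ this vanishes, as $G(m)^B=(Be_0)^{+m}$. For $m\le0$ we have $G(m)^B=Be_{-m}$. So the cokernel of $\alpha$ is the transpose of $X$ over $B$, that is, $\tau_GX=\tau X$.

The Auslander-Reiten formula for $G$ and \eqref{van} give $\Ext^1_G(T,\tau X)_{>0}=0$. This means that $(\tau X)^{+m}\in\Gen T$ for $m>0$. Consequently,
\begin{equation}\label{van2}
\Ext^i_G(T\oplus\tau T,T\oplus\tau T)_{>0}=0\quad(i>0),\qquad\Hom_G(\tau T,\tau T)_{<0}=0.
\end{equation}
So each module in $\add(T\oplus\tau T)$ has a unique lift, and the lift of $\tau X$ is indecomposable or zero. The sink map $v:M\to X$ is the leading term of some $\wt v:\wt M\to\wt X$.

If $X$ is projective, then $P_1=0$, the module $\wt X$ is projective, and $\wt v$ is injective with simple cokernel. So $\wt v$ is a sink map.

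Otherwise, we have an exact sequence $0\to K\to\wt M\to\wt X\to0$ with $K$ the lift of $\tau X$. It does not split: by \eqref{van} a section would have order zero, and would split $v$. Lift $P_1\to P_0$ to a projective presentation of $\wt X$, and let $\wt\alpha$ be its $A$-dual. The kernel of $\alpha=\gr\wt\alpha$ lies in non-negative degrees by \eqref{van}, and $\alpha$ is onto in positive degrees. So every homogeneous element of $\ker\alpha$ lifts to $\ker\wt\alpha$, and a dimension count shows that ${\rm coker}\,\wt\alpha$ is a lift of ${\rm coker}\,\alpha$. Therefore $K\cong D({\rm coker}\,\wt\alpha)$ is the direct sum of $\tau\wt X$ and an injective module. As $K$ is indecomposable and not injective, $K\cong\tau\wt X$.

A non-zero, non-invertible endomorphism of $\wt X$ has positive order. By \eqref{van2}, its leading term factors through $v$, and the factor lifts. Subtracting and repeating, we see that the endomorphism factors through $\wt v$. Hence the sequence is almost split; see \cite[V.2]{ARS}.

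(2) If $\tau X\cong Y(m)$, then $\tau\wt X\cong\wt Y$ by uniqueness of lifts. Suppose that $\tau X$ is not of this form for any $Y\in\Sa$. Then it is not isomorphic to a module in $\Sa$ even as an ungraded $G$-module; see \cite{GG}. By (1) for $A=G$, the sink maps of the modules in $\Sa$ are sink maps over $G$. By induction from the sources of $\Sa$, every $G$-linear map $\tau X\to Y$ therefore factors through a $B$-linear map from $\add\tau T$ to $Y$. So $\Hom_G(\tau X,Y)_{<0}=0$ by \eqref{van2}. Also $\Hom_G(Y,\tau X)_{\le0}=0$. Hence every non-zero composite $\wt Y\to\tau\wt X\to\wt Y$ has positive order, and is not invertible.

(3) The sum of the $\wt X$ is faithful because $T$ is a faithful $G$-module. By (1), an immediate predecessor of $\wt X$ is either $\wt Y$ with $Y\to X$ in $\Sa$, or $\tau\wt Y$ with $X\to Y$ in $\Sa$. Together with (2) and Definition \ref{adm}(3), this gives condition (2) of Definition \ref{cut}. It also gives condition (1) for the arrows $\wt X\to Z$ with $Z$ not projective.

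It remains to exclude an irreducible map $f:\wt X\to\wt P$, where $\wt P$ lifts an indecomposable summand $P\notin\Sa$ of $Be_0$. As $P\in\cL$, the map $f$ has positive order. Let $w:X\to W$ be the source map over $B$, so that $W\in\add(T\oplus\tau^-T)$. For $m>0$ we have $\Ext^2_B(W,W^{+m})=0$, and also $\Ext^1_B(W,P^{+m})=0$ because $\tau W\in\Cogen T$. Hence $W$ and $w$ have lifts, and so does every homogeneous map $W\to P$ of positive degree. Every map $X\to P^{+m}$ factors through $w$, so we obtain $f=\wt wg$ with $g$ of positive order. Now $\Hom_G(P,W)_{<0}=0$ shows that $g$ is not a split epimorphism, and $\Hom_G(W,X)_{<0}=0$ shows that $\wt w$ is not a split monomorphism. So $f$ is not irreducible.
\end{proof}

We turn to the other direction. Fix a finite cut $\Da$ of $\Ga_A$, with the notation of Section 1. The next lemma takes the place of the vanishing of $\Hom_A(T,\tau T)$. For slices, resolutions of this kind were used in \cite{APT}.

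\begin{Lemma}\label{res}
For every $A$-module $Z$ there is an exact sequence
$$0\longrightarrow T_1\overset{d}{\longrightarrow}T_0\overset{p}{\longrightarrow}Z$$
with $T_0,T_1\in\add T$ such that $\bar d$ is injective and
$$\cE(T,Z)=\Hom_A(T,T_0)\,p,\qquad \cE(T_1,T)=d\,\cE(T_0,T).$$
Moreover, $\Hom_\La(\cE(T,Z),H)=0$. The dual statements hold as well.
\end{Lemma}

\begin{proof}
Choose $p$ with $\cE(T,Z)=\Hom_A(T,T_0)p$, and let $d:K\to T_0$ be its kernel. For the existence of the sequence, it suffices to prove
\begin{equation}\label{star}
\cE(K,T)=d\,\cE(T_0,T).
\end{equation}
Indeed, let $\pi$ be an idempotent endomorphism of $K$ with $\pi d\in\cE$. By \eqref{star}, $\pi d=dg$ with $g\in\cE(T_0,T_0)$. Then $\pi d=\pi dg$ with $g$ nilpotent, so $\pi=0$. Thus $K$ has no non-zero external summand. Also $\ker\bar d=0$, since this is a direct summand of $\bar K$ by Lemma \ref{basic}(1).

We use Auslander's defect formula \cite[IV.4]{ARS}. Let $\delta^*$ be the cokernel of $\Hom_A(-,T_0)\to\Hom_A(-,{\rm im}\,p)$, and $\delta_*$ that of $\Hom_A(T_0,-)\to\Hom_A(K,-)$. Then $\delta_*(M)\cong D\delta^*(\tau^-M)$, naturally in $M$. If $Z$ is external, then $\delta^*(T)=0$. So every map from $K$ to $\cN$ extends to $T_0$, and \eqref{star} follows from Lemma \ref{basic}(2).

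Apply the dual of this case to $N\in\cN$. As $N$ is cogenerated by $T$, we obtain an exact sequence
$$0\longrightarrow N\overset{b}{\longrightarrow}T^0\overset{c}{\longrightarrow}T^1\longrightarrow0$$
such that every map $N\to T$ factors through $b$, and $\cE(T,T^1)=\cE(T,T^0)c$. We claim that $\bar c$ is injective. Otherwise there is a non-zero split monomorphism $u$ into $T^0$ with $uc\in\cE$. Then $uc=u'c$ with $u'\in\cE$, and $u-u'$ is a split monomorphism factoring through the external module $N$, which is absurd. The claim says that $\Hom_\La(\Hom_A(N,T),H)=0$. By Lemma \ref{basic}(2), we get $\Hom_\La(\cE(Z,T),H)=0$ for every $Z$, and dually $\Hom_\La(\cE(T,Z),H)=0$.

Now let $Z$ be arbitrary. Since $H$ is hereditary, ${\rm im}\,p=T'\oplus Z'$, where $T'\in\add T$, the inclusion $T'\to Z$ lies in $\cE$, and $\bar Z'\to\bar Z$ is injective. Then $\cE(T,Z)=\Hom_A(T,T')\oplus\cE(T,Z')$. Replacing $Z$ by $Z'$, we may assume that $p$ is onto.

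Let $a:K\to N$ with $N\in\cN$, and take $b,c$ as above. We must show that $ab\in d\,\cE(T_0,T^0)$. By \eqref{adj}, a summand of $\tau^-T^0$ lying in $\Da$ is a source of $\Da$, and it is not a summand of $\tau^-N\in\add T$. So every map $\tau^-N\to\tau^-T^0$ lies in $\cE$, by Lemma \ref{basic}(1). Hence $\delta^*(\tau^-b)=0$, and so $\delta_*(b)=0$. Thus $ab=dg$ for some $g:T_0\to T^0$. Since $dgc=0$, the map $gc$ factors through $p\in\cE$. As $\bar c$ is injective, $g\in\cE$.
\end{proof}

Since $k$ is perfect, the hereditary algebra $H$ is the tensor algebra of a bimodule over a separable algebra. By the Wedderburn-Malcev theorem, the projection $\La\to H$ has an algebra section. We fix one, so that $\La=H\oplus E$ and $T$ is a right $H$-module.

\begin{Lemma}\label{induced}
Let $U$ be one of the left $\La$-modules $\cE(T,Z)$ and $\Hom_A(T,Z)$. If $0\to Q_1\to Q_0\to U/EU\to0$ is a projective resolution over $H$, then $\La\otimes_HQ_1\to\La\otimes_HQ_0$ is a projective resolution of $U$, compatibly with the projection to $U/EU$. Moreover,
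$$\Tor^\La_1(H,U)=\Tor^\La_1(T,U)=\Ext^1_\La(U,E)=0,$$
and $T\otimes_\La U\to Z$ is injective. The dual statements hold for the right $\La$-modules $\cE(Z,T)$ and $\Hom_A(Z,T)$.
\end{Lemma}

\begin{proof}
The module $\Hom_A(T,Z)$ is the direct sum of a projective module and $\cE(T,Z')$ with $Z'$ external. So let $U=\cE(T,Z)$. The sequence of Lemma \ref{res} gives a projective resolution of $U$, from which the vanishing and injectivity statements are read off. Write $d=d_0+d_1$, where $d_0$ is a matrix over $H$ and $d_1$ is a matrix over $E$. Then $d_1=dg$ with $g\in\cE(T_0,T_0)$, and $d_0=d(1-g)$ gives an isomorphic resolution. This proves the first statement for one resolution of $U/EU$, and hence for all.
\end{proof}

The lemma applies to $E$ on either side, to $T=\Hom_A(A,T)$, and to $DT=\Hom_A(T,DA)$.

\begin{Prop}\label{tilting}
The right $H$-module $T$ is a tilting module.
\end{Prop}

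\begin{proof}
Let $\langle-,-\rangle=\dim\Hom_H(-,-)-\dim\Ext^1_H(-,-)$. We claim that $\langle T,DU\rangle>0$ for every non-zero $H$-submodule $U$ of $DT$.

Choose an epimorphism $Q_0\to U$ with $Q_0$ projective. It defines a non-zero $A$-linear map $T\otimes_HQ_0\to DA$, whose kernel we call $K$. There is an exact sequence
$$\Hom_A(T,K)\to\La\otimes_HQ_0\to\La U\to0.$$
Put $U'=\La U/EU$, a non-zero quotient of $U$, and let $Q_1$ be the kernel of $Q_0\to U'$. Then $\bar K$ maps onto the projective module $Q_1$. So $T\otimes_HQ_1$ is isomorphic to a direct summand of $K$, and
$$\langle T,DU'\rangle=\dim T\otimes_HQ_0-\dim T\otimes_HQ_1>0.$$
The claim follows by induction, applied to the kernel of $U\to U'$.

Thus $\langle T,W\rangle>0$ for every non-zero quotient $W$ of $T_H$. Dually, $\langle V,T\rangle>0$ for every non-zero submodule $V$. Suppose that $\Ext^1_H(T,T)\ne0$, and let $W$ be the image of a non-zero map $T\to\tau_HT$. The map $\tau_H^-W\to\tau^-_H\tau_HT\subseteq T$ has the projective kernel $\Hom_H(DH,\tau_HT/W)$. Hence $\langle\tau_H^-W,T\rangle\ge0$. But $W$ has no injective summand, so $\langle\tau_H^-W,T\rangle=-\langle T,W\rangle<0$. This contradiction shows that $\Ext^1_H(T,T)=0$.

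Finally, suppose that $\Hom_H(T,DU)=0=\Ext^1_H(T,DU)$ for a left $H$-module $U$. Then a projective resolution $Q_1\to Q_0$ of $U$ induces an isomorphism $T\otimes_HQ_1\to T\otimes_HQ_0$ of $A$-modules. Reducing modulo $\cE$ gives $U=0$. So the perpendicular category of $T_H$ is zero, and $T_H$ is tilting; see \cite{GL}.
\end{proof}

We now put
$$F=E/E^2,\qquad T_{(a)}=TE^a/TE^{a+1},\qquad S=\{t\in T\mid tE=0\},$$
and consider the adjoint functors $\Phi=-\otimes_HF$ and $\Psi=\Hom_H(F,-)$ on right $H$-modules. By Lemma \ref{induced}, $T\cong T_{(0)}\otimes_H\La$ and $DT\cong\La\otimes_HDS$. In particular, $TE$ and $S$ are direct summands of $T_H$.

\begin{Lemma}\label{phi}
The following statements hold.
\begin{enumerate}[$(1)$]
\item $\Psi T\cong\Hom_\La(E,T)\cong T/S$ as $A$-modules, and $\Psi T_{(0)}=0$.
\item The unit $T\to\Psi\Phi T$ is onto with kernel $S$.
\item Multiplication gives isomorphisms $\Phi T_{(a)}\cong T_{(a+1)}$, and the filtration of $T$ by the $TE^a$ splits over $H$.
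\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The first isomorphism holds because $E\cong F\otimes_H\La$ as right $\La$-modules. Since $\Ext^1_\La(H,T)=D\Tor_1^\La(H,DT)=0$, every $\La$-linear map $E\to T$ has the form $e\mapsto te$. This gives the second isomorphism, and shows that $\Hom_\La(E,T)\to\Hom_\La(E,T_{(0)})$ is zero. The latter map is also onto. Indeed, ${\rm pd}\,E\le1$ and $\Ext^1_\La(E,E)=0$, while $E$ generates $TE$, so that $\Ext^1_\La(E,TE)=0$. Hence $\Psi T_{(0)}=0$.

(2) Let $\Theta$ be the endomorphism ring of $E_\La$. As $\Hom_\La(E,H)=0$, we have isomorphisms of left $\La$-modules
$$\Theta=\Hom_\La(E,\La)\cong\Hom_A(T,\Hom_\La(E,T))\cong\Hom_A(T,T/S).$$
So Lemma \ref{induced} applies to $\Theta$. Since $F=H\Lo_\La E=E\Lo_\La H$, we get
$$\RHom_H(F,F)=\RHom_\La(E,H\Lo_\La E)=H\Lo_\La\Theta=\Theta/E\Theta.$$
Moreover, $\Tor_1^H(T,F)=\Tor_1^\La(T,E)=0$, and therefore
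$$\RHom_H(F,\Phi T)=T\Lo_H(\Theta/E\Theta)\cong T\Lo_\La\Theta\cong\Hom_\La(E,T).$$
Under these isomorphisms, the unit sends $t$ to the map $e\mapsto t\,g(e)$, for a fixed $g\in1+E\Theta$. The elements of $E\Theta$ map $E^a$ into $E^{a+1}$, so $g$ is invertible. Hence the unit is onto with kernel $S$.

(3) By adjunction and the computation just made, $\Ext^1_H(\Phi T,\Phi T)=\Ext^1_H(T,T/S)=0$. For each idempotent $e\in H$, there are isomorphisms of vector spaces
$$(\Phi T)e=T\otimes_HFe\cong T\otimes_\La Ee\cong TEe.$$
So $\Phi T$ and $TE$ are $H$-modules without self-extensions having the same dimension vector. They are isomorphic, since over the algebraic closure of $k$ both have an open orbit in the same affine space.

Thus $T\cong T_{(0)}\oplus\Phi T$, and by iteration $T\cong\bigoplus_{a<m}\Phi^aT_{(0)}\oplus\Phi^mT$ for every $m$. As $T_{(a)}$ is a quotient of $\Phi^aT_{(0)}$, comparing dimensions gives $\Phi^aT_{(0)}\cong T_{(a)}$. In particular, all $T_{(a)}$ lie in $\add T_H$, and the filtration splits by Proposition \ref{tilting}.
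\end{proof}

We can now prove the structure theorem.

\begin{Theo}\label{main}
Let $A$ be a finite dimensional algebra over a perfect field. Then $\Ga_A$ contains a faithful finite cut if and only if $A$ is a filtered deformation of $B^\vf$, where $B$ is a tilted algebra and $\vf$ is a shift admissible for some slice $\Sa$ of $\Ga_B$.

More precisely, given a faithful finite cut $\Da$, these data can be chosen so that $A$ is a subalgebra of $B$, and restriction of scalars takes $\Sa$ isomorphically to $\Da$ and preserves the sink and source maps of the modules in $\Sa$.
\end{Theo}

\begin{proof}
The sufficiency is Proposition \ref{converse}(3). Let $\Da$ be a faithful finite cut, and put $B=\End_H(T)$. Then $A\subseteq B$. By Proposition \ref{tilting}, $B$ is tilted, and the summands of ${}_BT$ form a slice $\Sa$ whose modules restrict to those of $\Da$.

\smallskip

\emph{The shift.} By Lemma \ref{phi}(3), we may write $T_H=\bigoplus_aT_{(a)}$ and identify $\Phi T$ with $TE=\bigoplus_{a>0}T_{(a)}$. For $b\in B$, let $\vf(b)$ be zero on $T_{(0)}$ and $\Phi(b)$ on $TE$. Then $\vf$ is multiplicative and nilpotent, and $e_a$ is the projection onto $T_{(a)}$. By Lemma \ref{phi}(2), the map
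$$\Phi:B\to\End_H(\Phi T)\cong\Hom_H(T,T/S)$$
is onto with kernel $\ve B$, where $\ve$ is a projection onto $S$. By Lemma \ref{phi}(1), $\Hom_H(\Phi T,T_{(0)})=0$, so ${\rm im}\,\vf=B\vf(1)$. Hence $\vf$ is a shift.

\smallskip

\emph{The filtration.} As $T$ is faithful, the dual of Lemma \ref{res}, applied to the external part of $A$, gives an exact sequence $0\to A\to T^0\to T^1\to0$ with $T^i\in\add T$ which stays exact under $\Hom_A(-,T)$. Therefore $A=\End_\La(T)$, and
$$\dim A=\dim\Hom_H(T_{(0)},T)=\dim Be_0=\dim B^\vf.$$
Put $A^a=\{x\in A\mid xT\subseteq TE^a\}$. An element of $A^a$ induces $H$-linear maps $T_{(b)}\to T_{(a+b)}$ which commute with multiplication by $F$. These form an element of $B^\vf$ of degree $a$. We obtain an injective homomorphism $\gr A\to B^\vf$ of graded algebras, which is bijective by the dimension count. Note that the restriction to $A$ of a $B$-module $M$, filtered by the subspaces $\vf^a(1)M$, is a lift of $M$.

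\smallskip

\emph{Admissibility.} Put $Z=T\oplus A$ and $V=\Hom_A(Z,T)=\La\oplus T$. By the definition of $\vf$,
$$(T\oplus Be_0)^+=\Hom_H(H\oplus T_{(0)},T\otimes_HF).$$
Since $A=\End_\La(T)$, we have $\Hom_\La(V,\La)=\Hom_A(T,Z)$, and hence $\Hom_\La(V,E)=\cE(T,Z)$. By Lemma \ref{induced},
$$\RHom_H(H\oplus T_{(0)},F)=\RHom_\La(V,H\Lo_\La E)=H\otimes_\La\cE(T,Z).$$
Call this left $H$-module $W$. Then $(T\oplus Be_0)^+\cong T\otimes_HW$, and Lemma \ref{res} gives
$$\Hom_B(T\otimes_HW,T)=\Hom_H(W,H)=\Hom_\La(\cE(T,Z),H)=0.$$
This is condition (1) of Definition \ref{adm}.

Next, the map $T^-\to\Psi T$ which sends $b\otimes t$ to $f\mapsto b(t\otimes f)$ is an isomorphism of $B$-$H$-bimodules, by Lemma \ref{phi}. Since $D(\ve B)=T\otimes_HDS$, we get
$$D\big((T\oplus D(\ve B))^-\big)\cong\Hom_H(H\oplus DS,F\otimes_HDT).$$
This is the module just treated, formed for $A^{\rm op}$ and $DT$. So condition (2) holds.

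Proposition \ref{converse}(1) now shows that restriction preserves the sink maps of the modules in $\Sa$. In particular, $\Sa$ and $\Da$ have the same arrows. The statement on source maps follows on passing to $A^{\rm op}\subseteq B^{\rm op}$. Finally, if $\tau_BX\cong Y(m)$, then $\tau_AX\cong Y$ by Proposition \ref{converse}(2), and condition (3) follows from \eqref{adj}.
\end{proof}

\noindent{\sc Remark.} By Lemma \ref{basic}(3), the theorem describes $A/\ann(\Da)$ for every finite cut $\Da$ of every algebra $A$. This quotient has as many simple modules as $e_0Be_0$. So $\Da$ has at least as many vertices as there are distinct composition factors of its modules. Equality holds exactly when $\vf=0$, that is, when $A/\ann(\Da)$ is tilted with slice $\Da$. This is the case reached in \cite{L2} under the hypothesis $\Hom_A(T,\tau T)=0$.

\medskip

Since cuts need not be connected, Theorem \ref{main} can be applied to several components at once. This gives the following bound.

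\begin{Theo}\label{bound}
Let $A$ be a finite dimensional algebra over a perfect field, with $n$ simple modules. Then $\Ga_A$ has at most $n$ regular components with finitely many $\tau$-orbits.
\end{Theo}

\begin{proof}
Let $\mathcal C_1,\dots,\mathcal C_r$ be distinct components of this kind. By \cite{HPR, Zh}, each $\mathcal C_i$ has the form $\mathbb Z\Da_i$ for a finite section $\Da_i$. Let $\Da$ be the union of the $\Da_i$. All the $\tau^m\Da$ with $m\in\mathbb Z$ are finite cuts, and they have the same annihilator by Lemma \ref{basic}(2) and its dual. By Lemma \ref{basic}(3), we may assume that $\Da$ is faithful. Take $B$, $\Sa$ and $\vf$ as in the proof of Theorem \ref{main}. Then $B=B_1\times\cdots\times B_r$, where $B_i$ is a connected tilted algebra with slice $\Da_i$.

No module in $\Sa$ is projective, so $\tau_B\Sa$ is again a slice. The almost split sequences ending in $\Sa$ remain almost split over $A$. Hence $\tau_BT$ restricts to $\tau_AT$. Moreover, $\End_B(\tau_BT)$ maps onto the hereditary algebra attached to the cut $\tau_A\Da$, and the two algebras have the same residue division rings and the same valued quiver. So this map is an isomorphism. Its inverse is an algebra section for the cut $\tau_A\Da$, and this section leads to the same algebra $B$. By induction and duality, the connecting component of each $B_i$ is regular, and $\tau_B^mT$ restricts to $\tau_A^mT$ for every $m$.

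The algebra $e_0Be_0\cong A/A^1$ has $n$ simple modules. So it suffices to show that $e_0B_i\ne0$ for every $i$. Suppose that $e_0B_i=0$. Then the counit $(N^+)^-\to N$ is invertible for every $B_i$-module $N$. Hence $N\mapsto N^+$ induces a fully faithful functor
$$D^b(\mmod B_i)\to D^b(\mmod B)\simeq D^b(\mmod H),$$
where the equivalence sends $T$ to $H$. Its left adjoint sends $H$ to the $B_i$-component $L$ of $T^-$.

The image of this functor consists of the complexes with cohomology in an exact abelian, extension-closed subcategory $\mathcal W$ of $\mmod H$; see \cite{Br}. By adjunction, $\Hom(L,W[j])\cong\Hom(H,W[j])$ for all $W\in\mathcal W$ and $j\in\mathbb Z$. So $L$ is a projective generator of the hereditary category $\mathcal W$. Since $L\in\add\cL$, it follows that $L$ is a tilting $B_i$-module with hereditary endomorphism algebra. Its summands form a slice, and therefore lie in the unique connecting component of $B_i$. Thus $T^-$ has a direct summand $\tau_B^mY$ with $Y\in\Sa$ and $m>0$.

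As an $A$-module, $T^-\cong\Psi T\cong T/S$. So there is a split epimorphism $q:T/S\to\tau_A^mY$. The composite $T\to T/S\to\tau_A^mY$ does not split, so it factors through the sink map $M\to\tau_A^mY$. The module $M$ lies in $\add(\tau_A^mT\oplus\tau_A^{m+1}T)$, and so it is external and cogenerated by $T$. Hence every map $T\to M$ vanishes on $S$. Therefore $q$ itself factors through the sink map, a contradiction.
\end{proof}

\end{document}
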